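\documentclass[prl,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\nn}{\nonumber}
\newcommand{\eps}{\varepsilon}
\newcommand{\MSb}{\overline{\rm MS}}
\newcommand{\Dlr}{\overset{\leftrightarrow}{D}{}}

\begin{document}

\title{Lepton Flavour Universality from B to $\tau$, W and Z Decays:\\
Four-Loop QCD Evolution and a Cutoff-Independent Sum Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The left-handed semileptonic operator that can explain the excess in $B\to D^{(*)}\tau\bar\nu$ also breaks lepton flavour universality in $\tau$, $W$ and $Z$ decays through quark loops. These effects are known at next-to-leading logarithmic accuracy. Each depends on the new-physics scale $\Lambda$ and can be cancelled by a Higgs--lepton operator. We show that, at one electroweak loop and to all orders in $\alpha_s$, the relevant operator mixing is fixed by the Standard Model anomalous dimensions of the Higgs and $W$ fields. This gives the mixing through four loops and the correction to $\tau$ decays at N$^3$LL in QCD. We then derive a sum rule for the on-shell couplings of the $\tau$ doublet, $\delta_W-\Delta g_\nu+\Delta g_L=\tan^2\theta_W\,\Delta\kappa_{tb}\,\eps_t=1.05\times10^{-2}\,\eps_t$. Here $\eps_t$ is the coefficient of the operator in units of $1/v^2$, and $\Delta\kappa_{tb}$ is the top--bottom correction to the effective weak mixing angle. The sum rule contains no $\log\Lambda$, and no dimension-six operator can cancel it at tree level.
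\end{abstract}
\maketitle

{\bf Introduction}
The gauge interactions of the Standard Model (SM) treat the three lepton families alike, so a violation of lepton flavour universality (LFU) beyond mass effects would signal New Physics (NP). Two sets of measurements involving the $\tau$ lepton are relevant here~\cite{HFLAV}:
\begin{itemize}
\item The $\tau/\ell$ ratios ($\ell=e,\mu$) in $b\to c$ decays, normalised to the SM, lie above unity:
\begin{equation}
R_D^{\tau/\ell}\simeq1.15\pm0.09\,,\quad R_{D^*}^{\tau/\ell}\simeq1.13\pm0.05\,.
\label{RD}
\end{equation}
\item Leptonic $\tau$ decays respect LFU:
\begin{equation}
\delta_\tau\equiv g_\tau/g_\mu-1=(1.6\pm1.4)\times10^{-3}\,.
\label{taudata}
\end{equation}
\end{itemize}
We use these averages only for illustration; see Ref.~\cite{Prim} for a recent review.

Feruglio, Paradisi and Pattori~\cite{FPP,FPP2} showed that the two sets are linked. A left-handed operator that raises $R^{\tau/\ell}_{D^{(*)}}$ lowers $\delta_\tau$ through a top-quark loop, and it also shifts the leptonic $Z$ couplings. Their analysis used the one-loop renormalization group equations (RGE)~\cite{JMT}. The complete one-loop matrix elements~\cite{DS,DG,BP} and the two-loop RGE~\cite{BFT} have since been computed, and Haisch and Stefanek have obtained electroweak observables at next-to-leading logarithmic (NLL) accuracy~\cite{HS}. Two-loop matrix elements exist for a few operators, such as four-quark ones~\cite{HSch}.

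The constraint of Ref.~\cite{FPP} can be weakened in two ways: i) by a large mixing between the second and third quark generations~\cite{BGIM}, and ii) by Higgs--lepton operators generated at the NP scale $\Lambda$. A loop-sized coefficient is enough in the second case, and sizeable effects of this kind occur in leptoquark models~\cite{AIS}.

In this work we carry the QCD corrections two logarithmic orders beyond NLL, and we obtain a prediction that is insensitive to ii). Both results come from treating the lepton current as a background gauge field for the quarks, in the spirit of the external-field method~\cite{GL}. The multi-loop integrals we need were computed long ago for SM purposes~\cite{ChS,ChV,CKSrho,CKSkappa,rho4}. Our contribution is the set of identities that turns them into results for the dimension-six operator. The idea of using a loop effect that has no dimension-six counterterm is due to earlier work on the oblique parameter $U$~\cite{GWZ}. The one-loop term of our sum rule could be assembled from Refs.~\cite{FPP2,DG,BP}. To our knowledge its relation to the weak mixing angle, its QCD corrections, and the three- and four-loop operator mixing have not been given before.
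\\

{\bf Effective Lagrangians}
We keep only the top Yukawa coupling $y_t$ and use the quark doublets $q_i=(u_{Li},V_{ij}d_{Lj})$, where $V$ is the CKM matrix. With $v=246.22$~GeV, we consider
\begin{align}
{\cal L}_{\rm NP}={}&\frac{C_1^{ij}}{\Lambda^2}(\bar q_i\gamma^\mu q_j)(\bar\ell_3\gamma_\mu\ell_3)\nn\\
&+\frac{C_3^{ij}}{\Lambda^2}(\bar q_i\gamma^\mu\tau^a q_j)(\bar\ell_3\gamma_\mu\tau^a\ell_3)\nn\\
&+\frac{1}{v^2}\left(\eps_HO_H+\eps_H'O_H'+\eps_\ell\, O_{\ell_1}\right),
\label{LNP}
\end{align}
where
\begin{align}
O_H&=(H^\dagger i\Dlr^a_\mu H)(\bar\ell_3\gamma^\mu\tau^a\ell_3)\,,\nn\\
O_H'&=(H^\dagger i\Dlr_\mu H)(\bar\ell_3\gamma^\mu\ell_3)\,,\nn\\
O_f&=(\bar f\gamma_\mu\tau^af)(\bar\ell_3\gamma^\mu\tau^a\ell_3)\,.
\end{align}
The matrices $C_{1,3}$ are arbitrary and hermitian. In Ref.~\cite{FPP} they have rank one, and the last line of eq.~(\ref{LNP}) vanishes at $\Lambda$. We define
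\begin{equation}
\eps_i=\frac{v^2}{\Lambda^2}\,C_3^{ii}\,,\qquad \eps_t\equiv\eps_3\,.
\end{equation}

We work to first order in the Wilson coefficients. The operators in the last line of eq.~(\ref{LNP}) enter at tree level. The semileptonic operators enter at one electroweak loop, dressed with any number of gluons and quark loops. In a process without external quarks, the two quark legs of the operator must close. At this order the leptons, the Higgs field and the electroweak bosons are therefore external fields for QCD.

Let $j^a_\mu=\bar\ell_3\gamma_\mu\frac{\tau^a}{2}\ell_3$ and $J^a_{i\mu}=\bar q_i\gamma_\mu\frac{\tau^a}{2}q_i$. The off-diagonal entries of $C_{1,3}$ change conserved quark family numbers and do not contribute. The diagonal entries of $C_3$ combine with the gauge interaction into $\sum_i{\cal A}_i^a\cdot J_i^a$, with
\begin{equation}
{\cal A}^a_{i\mu}=g\,W^a_\mu+\frac{4\eps_i}{v^2}\,j^a_\mu\,.
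\label{shift}
\end{equation}
All their effects follow by expanding in $\eps_i$ the functional $\Gamma[{\cal A}_i,B,H]$ obtained by integrating over quarks and gluons.

We first determine the scale dependence of $\Gamma$. The quark action is invariant under a separate local $SU(2)$ for each doublet, with gauge field ${\cal A}_i$, provided $H$ transforms under the third one. These symmetries have no gluon anomaly, because ${\rm tr}\,\tau^a=0$. Hence QCD does not renormalize $J_i^a$ or $\eps_i$. After $\alpha_s$ and $y_t$ are renormalized, the remaining divergences of $\Gamma$ are local invariants of dimension at most four. The only such invariants that contain ${\cal A}_i$ are the squared field strengths and $|{\cal D}_\mu H|^2$, where ${\cal D}_\mu$ is the SM covariant derivative with $gW$ replaced by ${\cal A}_3$. In the $\MSb$ scheme, therefore,
\begin{align}
16\pi^2\frac{d\Gamma}{d\log\mu^2}=\int\! d^4x\Big[&3y_t^2\,\gamma_S\,|{\cal D}_\mu H|^2\nn\\
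&-\frac{\gamma_V}{4}\sum_i({\cal A}^a_{i\mu\nu})^2\Big],
\label{dGamma}
\end{align}
up to terms independent of ${\cal A}_i$. The functions $\gamma_{S,V}$ depend only on $a=\alpha_s/\pi$. They are fixed by two-point functions of charged fields. In these both vertices lie on one quark line, so an anticommuting $\gamma_5$ is unambiguous and preserves the symmetry. No evanescent operators arise, since gluons do not connect the quark and lepton lines.

Setting ${\cal A}_i=0$ identifies $3y_t^2\gamma_S/16\pi^2$ as the order-$y_t^2$ anomalous dimension of the Higgs field. It is given by the divergence of the massless scalar correlator: $\gamma_S=-\gamma_q^{SS}/6$, with $\gamma_q^{SS}$ from eq.~(16) of Ref.~\cite{ChS}. Setting $H=0$ identifies $\gamma_V$ as the anomalous dimension of the non-singlet vector correlator~\cite{ChV}, which renormalizes the $W$ field. For six flavours,
\begin{align}
\gamma_S={}&1+\frac53a+\Big(\frac{311}{72}-\frac{\zeta_3}{2}\Big)a^2\nn\\
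&+\Big(\frac{75173}{5184}-\frac{2653}{216}\zeta_3-\frac{29}{8}\zeta_4+\frac{65}{12}\zeta_5\Big)a^3,
\label{gS}\\
\gamma_V={}&1+a+\frac{27}{16}a^2+\Big(\frac{257}{576}-\frac{55}{18}\zeta_3\Big)a^3,
\label{gV}
\end{align}
up to ${\cal O}(a^4)$.

We now insert eq.~(\ref{shift}) into eq.~(\ref{dGamma}). The terms linear in $\eps_i$ are
\begin{align}
|{\cal D}_\mu H|^2&\to\frac{\eps_t}{v^2}\,O_H\,,\nn\\
-\frac14({\cal A}^a_{i\mu\nu})^2&\to\frac{4g\,\eps_i}{v^2}\,j^{a\nu}(D^\mu W_{\mu\nu})^a\nn\\
&=-\frac{g^2\eps_i}{v^2}\Big(O_H+\sum_fO_f\Big).
\end{align}
The last step uses the $W$ equation of motion, and $f$ runs over all fermion doublets. The running of the Wilson coefficients must compensate these terms, so
\begin{align}
16\pi^2\frac{d\eps_H}{d\log\mu^2}&=-3y_t^2\gamma_S\,\eps_t+g^2\gamma_V\sum_i\eps_i\,,\nn\\
16\pi^2\frac{d\eps_\ell}{d\log\mu^2}&=g^2\gamma_V\sum_i\eps_i\,.
\label{RGE}
\end{align}
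These equations hold to all orders in $\alpha_s$. For $\gamma_{S,V}=1$ they reproduce the corresponding entries of Ref.~\cite{JMT}. The terms of order $a$ belong to the two-loop RGE, and eqs.~(\ref{gS}) and (\ref{gV}) add the three- and four-loop mixing.

The matrix elements follow from the part of $\Gamma$ quadratic in the gauge fields. Let $J^a=\sum_iJ_i^a$, and let $J^Z=J^3-s^2J^{\rm em}$ be the neutral quark current, with $c^2=1-s^2=M_W^2/M_Z^2$. We define the $\MSb$-subtracted correlators by
\begin{align}
i\!\int\! d^4x\,e^{iqx}\langle T J^1_{i\mu}(x)J^1_\nu(0)\rangle&=\frac{v^2}{4}F^i_W(q^2)\,g_{\mu\nu}+\dots,\nn\\
i\!\int\! d^4x\,e^{iqx}\langle T J^3_{i\mu}(x)J^Z_\nu(0)\rangle&=\frac{v^2}{4}F^i_Z(q^2)\,g_{\mu\nu}+\dots
\end{align}
The omitted $q_\mu q_\nu$ terms vanish against the massless lepton current. By eq.~(\ref{shift}), the induced lepton vertices are
\begin{equation}
\sum_i\eps_i\Big[gF_W^i\,(j^1\!\cdot\! W^1+j^2\!\cdot\! W^2)+\frac gc\,F_Z^i\;j^3\!\cdot\! Z\Big].
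\end{equation}

Let $1+\delta_W$ be the ratio of the on-shell $W\tau\nu$ and $We\nu$ couplings. Let $\Delta g_\nu$ and $\Delta g_L$ be the differences between third- and first-generation on-shell $Z$ couplings, for neutrinos and left-handed charged leptons, in units of $g/c$. Only real parts interfere with the SM, and they are understood from now on. Adding the tree-level terms, we obtain
\begin{align}
\delta_\tau&=\eps_H-\eps_\ell+\eps_t\,F^3_W(0)\,,\label{dtau}\\
\delta_W&=\eps_H+{\textstyle\sum_i}\,\eps_iF^i_W(M_W^2)\,,\label{dW}\\
\Delta g_\nu-\Delta g_L&=\eps_H+{\textstyle\sum_i}\,\eps_iF^i_Z(M_Z^2)\,.\label{dZ}
\end{align}
In eq.~(\ref{dtau}) we dropped terms of order $m_\tau^2/v^2$, which removes the light doublets. The coefficients $C_1$ and $\eps_H'$ are absent. They multiply the singlet lepton current, which has no charged component and shifts $\Delta g_\nu$ and $\Delta g_L$ equally.

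Eq.~(\ref{dtau}) allows a test of eq.~(\ref{RGE}). The function $F_W^3(0)$ equals $-\Pi^W(0)/M_W^2$ of Ref.~\cite{CKSrho}, where it was computed from massive three-loop vacuum integrals. In the braces of eq.~(2) of that paper, the simple poles at order $(a/4)^n$ have residues
\begin{equation}
r_0=-\frac12\,,\quad r_1=-\frac53\,,\quad r_2=-\frac{311}{27}+\frac43\zeta_3\,.
\end{equation}
Scale independence of $\delta_\tau$ requires $\gamma_S=-2\sum_n(n+1)\,r_n(a/4)^n$. This gives exactly the first three terms of eq.~(\ref{gS}), which came from massless propagator integrals.
\\

{\bf Observables}
We begin with $B$ and $\tau$ decays, and then turn to the on-shell $W$ and $Z$ couplings. Neglecting the small shift of the leptonic vertex, eq.~(\ref{LNP}) gives
\begin{equation}
R^{\tau/\ell}_{D^{(*)}}=|1-\eps_{cb}|^2\,,\quad
\eps_{cb}=\frac{v^2}{\Lambda^2}\sum_jC_3^{2j}\,\frac{V_{jb}}{V_{cb}}\,.
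\end{equation}
The data in eq.~(\ref{RD}) correspond to $\eps_{cb}\approx-0.06$. If NP is aligned with the $b$ quark, then $C_3^{ij}\propto V_{ib}V_{jb}^*$ and $\eps_t=|V_{tb}|^2\eps_{cb}$. We use $\eps_t=-0.06$ as a benchmark.

For $\tau$ decays we set $\mu=\Lambda$ in eq.~(\ref{dtau}) and write
\begin{equation}
\delta_\tau=\eps_H(\Lambda)-\eps_\ell(\Lambda)+K(\Lambda)\,\eps_t\,.
\end{equation}
The $g^2$ terms of eq.~(\ref{RGE}) cancel in $\eps_H-\eps_\ell$. Integrating the rest from $\overline m=m_t(\overline m)$, with $y_t^2=2m_t^2(\mu)/v^2$ and $\bar a=a(\overline m)$, we find
\begin{align}
K(\Lambda)=\frac{3\overline m^2}{8\pi^2v^2}\bigg[&\frac12+k_1\bar a+k_2\bar a^2+{\cal O}(\bar a^3)\nn\\
&+\int_{\overline m^2}^{\Lambda^2}\!\frac{d\mu^2}{\mu^2}\,\frac{m_t^2(\mu)}{\overline m^2}\,\gamma_S\big(a(\mu)\big)\bigg].
\label{K}
\end{align}
The first line is $F_W^3(0)$ at $\mu=\overline m$. The finite terms in eq.~(2) of Ref.~\cite{CKSrho} give
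\begin{align}
k_1&=\frac{13}{12}-\frac{\pi^2}{9}=-0.0133\,,\nn\\
k_2&=\frac{C_F}{8}\left(5.608+0.126\,C_F+7.167\,C_A-4.012\,n_f\right)\nn\\
&=0.53\,,
\end{align}
for $C_F=4/3$, $C_A=3$ and $n_f=6$. At $\alpha_s=0$ the bracket in eq.~(\ref{K}) becomes $\log(\Lambda^2/\overline m^2)+1/2$, and $K\eps_t$ reduces to the coefficient $c_t^{cc}$ of Ref.~\cite{FPP}.

The N$^n$LL approximation keeps $n$ terms in the first line of eq.~(\ref{K}) and $n+1$ loops in $\gamma_S$ and in the QCD evolution~\cite{beta4,gamma4},
\begin{align}
-\frac{da}{d\log\mu^2}&=\frac74a^2+\frac{13}{8}a^3-\frac{65}{128}a^4+9.657a^5,\nn\\
-\frac{d\log m_t}{d\log\mu^2}&=a+\frac{27}{8}a^2+4.839a^3-4.508a^4.
\end{align}
We take $\overline m=162.7$~GeV and $\alpha_s(\overline m)=0.1085$. At $\Lambda=1$~TeV this gives $\alpha_s=0.0885$ and $m_t^2/\overline m^2=0.778$, and the integral in eq.~(\ref{K}) equals $3.375$.

\begin{table}[t]
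\begin{ruledtabular}
\begin{tabular}{cccccc}
$\Lambda$ & one loop & LL & NLL & NNLL & N$^3$LL\\
\hline
1 TeV & 6.855 & 5.371 & 6.412 & 6.428 & 6.429\\
3 TeV & 10.500 & 8.108 & 9.193 & 9.212 & 9.213
\end{tabular}
\end{ruledtabular}
\caption{Values of $100\,K(\Lambda)$ at successive orders in QCD. The one-loop column is the formula of Ref.~\cite{FPP} with $m_t=\overline m$. The digits show the convergence at fixed input and do not indicate the total uncertainty.}
\label{tab}
\end{table}

The results are listed in Table~\ref{tab}. QCD lowers the one-loop prediction by $6\%$ at 1~TeV and by $12\%$ at 3~TeV. Nearly all of this change is already present at NLL. The two new orders add $0.2\%$ and $0.02\%$, so the truncation of the QCD series is no longer a relevant error. Terms with two electroweak loops are not included in eq.~(\ref{K}). Power counting puts them at a few per cent, and their LL and NLL parts can be added from Refs.~\cite{JMT,BFT}.

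For $\eps_H=\eps_\ell=0$ at 1~TeV, eq.~(\ref{taudata}) gives $\eps_t>-0.019$ at two standard deviations. The excess then requires $\eps_{cb}/\eps_t\gtrsim3$, in line with Refs.~\cite{FPP,BGIM}. This bound disappears if $\eps_H(\Lambda)=-K\eps_t$, and $\eps_H'$ can cancel $\Delta g_L$ at the same time.

No such cancellation is possible in the combination
\begin{equation}
{\cal S}\equiv\delta_W-\Delta g_\nu+\Delta g_L\,,
\end{equation}
which is known to vanish at tree level for every dimension-six operator~\cite{EFS}. Subtracting eq.~(\ref{dZ}) from eq.~(\ref{dW}), we get
\begin{equation}
{\cal S}=\sum_i\sigma_i\,\eps_i\,,\qquad\sigma_i=F^i_W(M_W^2)-F^i_Z(M_Z^2)\,.
\label{S}
\end{equation}
Since ${\cal S}$ is observable and the $\eps_i$ do not run in QCD, each $\sigma_i$ is finite and scale independent.

The $\sigma_i$ are SM quantities. To identify them, consider the SM with quark-loop self-energies. At the $Z$ pole the gauge fields are in the ratio $gW^3:g'B=c_{\rm eff}^2:-s_{\rm eff}^2$, which defines the effective mixing angle $s^2_{\rm eff}=1-c_{\rm eff}^2=(1+\Delta\kappa)s^2$. To first order in the self-energies, the field equations for $W^1$ at the $W$ pole and for $W^3$ at the $Z$ pole read
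\begin{align}
M_W^2&=\frac{g^2v^2}{4}\Big[1+\sum_iF_W^i(M_W^2)\Big],\nn\\
c_{\rm eff}^2M_Z^2&=\frac{g^2v^2}{4}\Big[1+\sum_iF_Z^i(M_Z^2)\Big],
\end{align}
where $g$ and $v$ are the Lagrangian parameters. The left-hand sides differ by $s^2M_Z^2\Delta\kappa$. The right-hand sides differ by $M_W^2\sum_i\sigma_i$ at this order. The doublet $i$ thus contributes $\Delta\kappa_i=(c^2/s^2)\sigma_i$. For NP coupled to the third generation we arrive at
\begin{equation}
\boxed{\;\delta_W-\Delta g_\nu+\Delta g_L=\frac{s^2}{c^2}\,\Delta\kappa_{tb}\;\eps_t\;}
\label{sumrule}
\end{equation}
to all orders in $\alpha_s$ and in $M_Z/m_t$. For a very heavy top quark the coefficient of $\eps_t$ becomes the top contribution to $\Delta\rho$.

We can verify eq.~(\ref{sumrule}) at one loop. With $L=\log(\mu^2/m_t^2)$ and $r=M_Z^2/m_t^2$, the correlators are, up to terms suppressed by $1/m_t^2$,
\begin{align}
4\pi^2v^2F^3_W(M_W^2)={}&\tfrac32m_t^2\big(L+\tfrac12\big)-c^2M_Z^2\big(L+\tfrac13\big),\nn\\
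4\pi^2v^2F^3_Z(M_Z^2)={}&\tfrac32m_t^2L-M_Z^2\big(L-\tfrac12\log r+\tfrac7{12}\big)\nn\\
&+s^2M_Z^2\big(L-\tfrac13\log r+\tfrac59\big).
\label{oneloop}
\end{align}
Both the $m_t^2L$ and the $M_Z^2L$ terms cancel in the difference, leaving
\begin{align}
\sigma_3=\frac{3m_t^2}{16\pi^2v^2}\Big\{1+r\Big[&\tfrac13-\tfrac23\log r\nn\\
&+s^2\big(\tfrac49\log r-\tfrac8{27}\big)\Big]\Big\}.
\end{align}
This agrees with $(s^2/c^2)\Delta\kappa_{tb}$ from eq.~(7) of Ref.~\cite{CKSkappa}.

That paper gives $\Delta\kappa_{tb}$ through three loops and order $r^2$, including the double-triangle diagrams. The four-loop term for $r\to0$ is that of $\Delta\rho$~\cite{rho4}. For a pole mass $M_t=172.5$~GeV, $M_Z=91.188$~GeV, $s^2=0.2232$ and $\alpha_s(M_t)=0.1076$, we obtain
\begin{align}
\sigma_3&=\frac{3M_t^2}{16\pi^2v^2}\left(1.258-3.154\,a-18.97\,a^2-93.15\,a^3\right)\nn\\
&=1.05\times10^{-2}\,,
\label{sigma}
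\end{align}
which is $11\%$ below the one-loop value. We again expect corrections of a few per cent from the second electroweak loop.

The sum rule extends from eq.~(\ref{LNP}) to an arbitrary dimension-six Lagrangian. Operators without left-handed leptons affect $\tau$ and $e$ equally and cancel in ${\cal S}$. Operators that flip lepton chirality do not contribute linearly for massless leptons. Two classes remain.
\begin{itemize}
\item The Higgs--lepton current operators first enter ${\cal S}$ at one loop. Their weak-scale coefficients are measured by $\delta_W$ and $\Delta g_L$, so at one loop they only add per-cent corrections to the unit coefficients on the left of eq.~(\ref{sumrule}).
\item Four-fermion operators with a left-handed lepton current enter through a closed fermion loop. Open four-lepton contractions take this form after a Fierz transformation. The evanescent remainder is a local dimension-six operator, which drops out of ${\cal S}$. Singlet currents cancel as before, and eq.~(\ref{S}) holds with $i$ running over quark and lepton doublets.
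\end{itemize}
In the Warsaw basis, the $\eps_i$ are now $v^2/\Lambda^2$ times $C_{\ell q}^{(3)33ii}-C_{\ell q}^{(3)11ii}$ for quarks and $C_{\ell\ell}^{3ii3}-C_{\ell\ell}^{1ii1}$ for leptons. A massless doublet with $N_c$ colours has, at one loop, $F_Z=c^2F_W$ and
\begin{equation}
F_W(q^2)=-\frac{N_c\,q^2}{12\pi^2v^2}\Big(\log\frac{\mu^2}{-q^2}+\frac53\Big).
\end{equation}
Its coefficient is therefore $\sigma_i=N_c\,g^2\log c^2/48\pi^2$. This is $-7\times10^{-4}$ for light quarks and $-2\times10^{-4}$ for leptons. To cancel the benchmark value of ${\cal S}$, these operators would need coefficients $\eps_i$ that add up to order one.

At least one of the three couplings must therefore deviate from universality:
\begin{equation}
\max\big(|\delta_W|,|\Delta g_\nu|,|\Delta g_L|\big)\ge\frac{|{\cal S}|}{3}\simeq3.5\times10^{-3}\,|\eps_t|\,.
\end{equation}
The benchmark gives ${\cal S}=-6.3\times10^{-4}$, well below the present precision of $W$ decays. Measuring each coupling to $10^{-4}$ would determine $\eps_t$ to $\pm0.017$. The sum rule does rely on the truncation at dimension six. Dimension-eight operators with four Higgs fields contribute at order $v^4/\Lambda^4$, and could compete if they have coefficients of order one at $\Lambda\approx1$~TeV.

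A version closer to present sensitivity uses $\tau$ decays in place of $W$ decays. For $\eps_{1,2}=0$, eqs.~(\ref{dtau}), (\ref{dW}) and (\ref{S}) give
\begin{equation}
\delta_\tau-\Delta g_\nu+\Delta g_L=\Big(\sigma_3+\frac{g^2P}{16\pi^2}\Big)\eps_t-\eps_\ell(\Lambda)\,,
\label{Stau}
\end{equation}
where $g^2P/16\pi^2=F_W^3(0)-F_W^3(M_W^2)$ at $\mu=\Lambda$. Using eq.~(\ref{RGE}) and extending the first line of eq.~(\ref{oneloop}) in $z=M_W^2/\overline m^2$, we have
\begin{equation}
P=\frac13+\frac{3z}{8}+\frac{z^2}{10}+\int_{\overline m^2}^{\Lambda^2}\!\frac{d\mu^2}{\mu^2}\,\gamma_V+{\cal O}(\bar a,z^3)\,.
\end{equation}
For $\Lambda=1$~TeV, $P=4.18$ and the coefficient of $\eps_t$ in eq.~(\ref{Stau}) is $0.022$. This relation is still independent of $C_1$, $\eps_H$ and $\eps_H'$, but it depends on the four-lepton operator.

The LEP and SLD data give $\Delta g_L=(0.33\pm0.65)\times10^{-3}$~\cite{LEP} and $N_\nu=3+4\Delta g_\nu=2.9963\pm0.0074$~\cite{JJ}. Together with eq.~(\ref{taudata}), and neglecting correlations, they put the left-hand side of eq.~(\ref{Stau}) at $(2.9\pm2.4)\times10^{-3}$. For $\eps_\ell(\Lambda)=0$ this means
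\begin{equation}
\eps_t=0.13\pm0.11\,,
\end{equation}
whatever the values of $\eps_H$ and $\eps_H'$. The benchmark lies $1.7$ standard deviations away. It is not excluded, and the uncertainty is dominated by the invisible $Z$ width and by $\tau$ decays.
\\

{\bf Conclusions}
We have studied the loop-induced LFU violation caused by the triplet semileptonic operator relevant for $R^{\tau/\ell}_{D^{(*)}}$. At one electroweak loop, its mixing into Higgs--lepton and four-lepton operators is fixed to all orders in $\alpha_s$ by SM field renormalizations, eq.~(\ref{RGE}). This takes the prediction of Ref.~\cite{FPP} for $\tau$ decays to N$^3$LL in QCD, and the terms beyond NLL turn out to be small. Using this precision in a specific model would require the matching at $\Lambda$ and the remaining electroweak corrections to comparable accuracy. We have not treated the singlet combination $\Delta g_\nu+\Delta g_L$, which involves the axial anomaly.

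The sum rule~(\ref{sumrule}) needs no matching at $\Lambda$. Higgs--lepton operators can move the LFU violation among the $W$ and $Z$ couplings, but they leave ${\cal S}=1.05\times10^{-2}\,\eps_t$ in place. Relating $\eps_t$ to $B$ decays still requires an assumption on quark flavour mixing. Precise measurements of $W\to\tau\nu$, $Z\to\tau\tau$ and the invisible $Z$ width would determine $\eps_t$ itself without that assumption.

\end{document}
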